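\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\CC}{\mathcal{C}}
\DeclareMathOperator{\tr}{tr}

\title{Nets of small deficiency and the sharp exponent for Bruck's method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A net of order $n$ and deficiency $d$ is equivalent to a set of $n-1-d$
mutually orthogonal Latin squares of order $n$. Bruck (1963) showed that the
net extends to an affine plane once $n$ exceeds a constant times $d^4$, and
Metsch (1991) lowered the exponent to $3$. Both proofs use only the strongly
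regular graph formed by the non-collinear pairs of points. We show that
$n\ge Kd^{8/3}$, for an absolute constant $K$, is enough to complete the net
outside a set of $O(d^7/n)$ points. If the net is point-transitive then it
extends to an affine plane. The theorem on strongly regular graphs behind these
results is false for every exponent below $8/3$.
\end{abstract}

\section{Introduction}

An \emph{$r$-net of order $n$} consists of a set $P$ of $n^2$ \emph{points} and
a set $L$ of $rn$ subsets of $P$ of size $n$, called \emph{lines}. The lines
fall into $r$ \emph{parallel classes}, each of which partitions $P$, and lines
from different classes have exactly one point in common. The \emph{deficiency}
of the net is $d=n+1-r$. A net of deficiency $0$ is an \emph{affine plane}. A
\emph{partial transversal} is a set of points that meets every line at most
once. A net is \emph{point-transitive} if its automorphism group is transitive
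on $P$, where automorphisms are allowed to permute the parallel classes.

Join two points whenever no line contains both. The result is a strongly
regular graph with parameters
\begin{equation}\label{e:pseudo}
  (v,k,\lambda,\mu)=\big(n^2,\ d(n-1),\ n-2+(d-1)(d-2),\ d(d-1)\big),
\end{equation}
and its cliques are the partial transversals. Any strongly regular graph with
these parameters is a \emph{pseudo-net graph} of order $n$ and degree $d$. The
collinearity graph of a $d$-net is an example. A net extends to an affine plane
exactly when the graph of its non-collinear pairs is the collinearity graph of
a $d$-net. Metsch~\cite{Metsch}, improving a quartic bound of
Bruck~\cite{Bruck}, proved a slightly stronger form of the following result
(see also~\cite{KLMP}).

\begin{theorem}\label{t:metsch}
  If $n\ge 8d^3/3$ then every pseudo-net graph of order $n$ and degree $d$ is
  the collinearity graph of a $d$-net. Hence every net of order $n$ and
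  deficiency $d$ extends to an affine plane.
\end{theorem}

In this paper we find, up to a constant factor, the point at which the
parameters \eqref{e:pseudo} start to force the cliques needed for a completion.
We show that there is an absolute constant $K$ such that, whenever
\begin{equation}\label{e:range}
  n\ge Kd^{8/3},
\end{equation}
a pseudo-net graph has a family of cliques of size $n-O(d^2)$ which behave like
the lines of a $d$-net at all but $O(d^7/n)$ of the $n^2$ vertices. More
precisely, each remaining vertex lies in exactly $d$ of the cliques, and each
edge between two remaining vertices lies in exactly one. It follows that every
net satisfying \eqref{e:range} can be completed outside $O(n^{13/8})$ points,
and that every point-transitive net satisfying \eqref{e:range} extends to an
affine plane. In particular, a partial spread of $\mathbb F_p^{2e}$, with $p$
prime, extends to a spread if its deficiency is at most a small constant times
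$p^{3e/8}$.

The exponent $8/3$ is best possible for graphs. There are vertex-transitive
pseudo-net graphs with $n=(d-1)^{8/3}$ whose largest cliques have only
$n^{5/8}$ vertices. On the other hand, we have not been able to remove the
exceptional points for nets without symmetry. So we do not obtain a new upper
bound on the size of an arbitrary set of mutually orthogonal Latin squares.

Section~\ref{s:background} fixes notation and discusses earlier work. From
there on we treat general strongly regular graphs, since this costs nothing
extra. Section~\ref{s:cliques} describes the large cliques.
Section~\ref{s:triangles} contains the main new ingredient, a bound on the
number of common neighbours of triangles that lie in no large clique. In
Section~\ref{s:residual} we use it to prove our main result,
Theorem~\ref{t:main}. Section~\ref{s:nets} gives the consequences for nets and
shows that the exponent is sharp.

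\section{Background and Definitions}\label{s:background}

A graph $\Gamma$ is \emph{strongly regular} with parameters $(v,k,\lambda,\mu)$
if it is $k$-regular on $v$ vertices, and two distinct vertices have $\lambda$
or $\mu$ common neighbours according as they are adjacent or not. It is
\emph{primitive} if both it and its complement are connected. We refer
to~\cite{BVM} for the basic theory. The set of common neighbours of vertices
$x,y,\dots$ is written $\Gamma(x,y,\dots)$.

Until the end of Section~\ref{s:residual}, $\Gamma$ is a primitive strongly
regular graph whose smallest eigenvalue is $-d$ for an integer $d\ge2$. We
define $n$ by saying that the eigenvalues are $k$, $n-d$ and $-d$. Then
\[
  \lambda=n-2d+\mu\quad\text{and}\quad k=d(n-d)+\mu,
\]
in agreement with \eqref{e:pseudo}. Put
\[
  \nu=\mu+d^2,\qquad \eps=\frac{\nu}{n},\qquad \eta=\frac{d^2\mu\nu^2}{n^3}.
\]
We assume that $\eta\le\eta_0$, where $\eta_0$ is a sufficiently small absolute
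constant. The constants implied by $O(\cdot)$ are absolute and do not depend on
$\eta_0$. Since $d^2\mu\ge\nu/2$, we have $\eps^3\le2\eta$. Hence $\eps$ is as
small as we wish, $n$ is as large as we wish, and
\[
  0.99n\le\lambda<\lambda+d^2\le1.01n,\qquad k+d\le1.01dn.
\]

Let $A$ be the adjacency matrix of $\Gamma$, let $J$ be the all one matrix and
let $G=A+dI$. The all one vector $\one$ is an eigenvector of $G$ with
eigenvalue $k+d$, and the other eigenvalues of $G$ are $n$ and $0$. Writing
$\circ$ for the entrywise product, we have
\begin{equation}\label{e:G}
  G^2=nG+\mu J\quad\text{and}\quad G\circ G=G+d(d-1)I.
\end{equation}
For sets of vertices $X$ and $Y$ with characteristic vectors $\one_X$ and
$\one_Y$, let $g(X,Y)=\one_X^TG\one_Y$ and $g(X)=g(X,X)$. Thus
$g(X)=d|X|+e(X)$, where $e(X)$ is the number of \emph{ordered} pairs of
adjacent vertices in $X$. The spectrum of $G$ gives
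\begin{align}
  g(X,Y)^2&\le g(X)\,g(Y),\label{e:CS}\\
  g(X,Y)&\le\frac{k+d}{v}\,|X||Y|+n\sqrt{|X||Y|}.\label{e:mix}
\end{align}

For symmetric matrices we write $Q\preceq Q'$ if $Q'-Q$ is positive
semidefinite. By the Schur product theorem, $Q\preceq Q'$ implies
$S\circ Q\preceq S\circ Q'$ for every $S\succeq0$.

\begin{lemma}\label{l:schur}
  If $0\preceq Q\preceq\beta G$, $0\preceq Q'\preceq\beta' G$ and $Gf=0$, then
  $f^T(Q\circ Q')f\le\beta\beta' d^2\|f\|^2$.
\end{lemma}

\begin{proof}
  We have $Q\circ Q'\preceq\beta\beta'\,G\circ G$. Now apply \eqref{e:G}.
\end{proof}

\bigskip

Let $N(n)$ be the largest number of mutually orthogonal Latin squares (MOLS) of
order $n$. An $r$-net is equivalent to $r-2$ MOLS, so completion theorems turn
the non-existence of a plane into an upper bound on $N(n)$. In this way the
computation of Lam, Thiel and Swiercz~\cite{LTS} gives $N(10)\le6$, the bound
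that Gill and Wanless~\cite{GW} sought to lower by studying linear dependencies
in nets. Likewise, Theorem~\ref{t:metsch} gives $N(n)\le n-\Omega(n^{1/3})$ for
the orders excluded by Bruck and Ryser~\cite{BR}. No general completion theorem
can have an exponent below $2$, since Bruen~\cite{Bruen} constructed nets of
order $p^2$ and deficiency $p-1$ or $p$ that lie in no affine plane.

Bose~\cite{Bose} and Neumaier~\cite{Neumaier} extended Bruck's argument to other
strongly regular graphs. Babai and Wilmes~\cite{BW} showed that every edge lies
in a clique of size about $\lambda$ when $k\mu=o(\lambda^2)$. Koolen, Lv,
Markowsky and Park~\cite{KLMP} proved that a primitive strongly regular graph
comes from a net or a Steiner system once $\lambda$ exceeds roughly $8d\mu/3$.
All of these results need $n$ to be at least of order $d\mu$. When $\mu$ is at
least of order $d^2$, our assumption only needs $n$ to be of order
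$d^{2/3}\mu$.

Entrywise products of positive semidefinite matrices are a classical tool in
this subject, through the Krein conditions. Jin, Milojevi\'c, Tomon and
Zhang~\cite{JMTZ} combined them with truncations of the spectrum to find large
cliques in arbitrary graphs whose smallest eigenvalue is not too negative (see
also~\cite{Yip}). We borrow that idea in Section~\ref{s:triangles}. They show
that a dense graph of degree $k$ is close to a union of cliques when
$d\le k^{1/4-o(1)}$, and that the exponent $1/4$ is optimal for general graphs.
For pseudo-net graphs, $d\approx k^{1/4}$ is again the cubic threshold
$n\approx d^3$, whereas \eqref{e:range} reaches $d\approx k^{3/11}$.

\section{Grand Cliques}\label{s:cliques}

In this section we show that a maximal clique whose size is a fixed proportion
of $n$ has nearly $n$ vertices. Fix $\delta=10^{-4}$. Adapting Bruck's term, we
call a maximal clique \emph{grand} if it has at least $\delta n/5$ vertices. We
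will often use the following fact. A vertex $z$ outside a maximal clique $C$
has at most $\mu$ neighbours in $C$, because they are common neighbours of $z$
and a vertex of $C$ not adjacent to $z$.

Our first lemma is a standard argument; compare~\cite{GHS}.

\begin{lemma}\label{l:dense}
  If $|X|=\lambda$ and $e(X)\ge\delta\lambda^2$, then $X$ contains a clique
  with at least $\delta\lambda/4$ vertices.
\end{lemma}

\begin{proof}
  Since $\eps$ is small, $\delta^2\lambda\ge20\mu$. Let $X'$ be a non-empty
  subset of $X$ inducing a graph of minimum degree at least $\delta\lambda/2$,
  and let $s=4/\delta$. If $X'$ had $s$ pairwise non-adjacent vertices, then
  together they would have at least $s\delta\lambda/2-s^2\mu/2>\lambda$
  neighbours in $X'$. So a largest independent subset $X''$ of $X'$ has fewer
  than $s$ vertices. Any $z\in X''$ has at least
  $\delta\lambda/2-s\mu\ge\delta\lambda/4$ neighbours in $X'$ that are adjacent
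  to no other vertex of $X''$. These form a clique, since otherwise we could
  enlarge $X''$ by replacing $z$ with two of them.
\end{proof}

The upper bound in the next lemma is Delsarte's. A gap in the possible sizes of
maximal cliques was obtained by a different method in~\cite{GKP}.

\begin{lemma}\label{l:size}
  Every grand clique $C$ satisfies $n-O(d^2)\le|C|\le1+k/d$. If $|C|=1+k/d$
  then each vertex outside $C$ has exactly $\mu/d$ neighbours in $C$.
\end{lemma}

\begin{proof}
  Let $c=|C|$, $s=c+d-1$ and $\alpha=\mu c/(k+d)$. Note that $\alpha\le\mu$ and
  $s\ge2\mu$. The vector $h=G\one_C$ equals $s$ on $C$, and its other entries
  are at most $\mu$. By \eqref{e:G}, the vector
  \[
    f=n\one_C-h+\alpha\one
  \]
  satisfies $Gf=0$. Hence it is orthogonal to $h$ and to $\one$. Outside $C$ we
  have $f=\alpha-h$, and on $C$ the vector $f$ takes the constant value
  \[
    \gamma=n-s+\alpha=(n-d+1)\Big(1-\frac{cd}{k+d}\Big).
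  \]
  Therefore $\|f\|^2=nc\gamma$. This proves the upper bound, and shows that
  equality forces $f=0$ and $\alpha=\mu/d$.

  For the lower bound, orthogonality gives
  \[
    \sum_zf(z)h(z)^2=\sum_zf(z)\big(h(z)-\alpha\big)\big(h(z)-\mu\big)
    \ge c\gamma(s-\mu)^2\ge c\gamma s^2/4,
  \]
  because each $z\notin C$ contributes $(h(z)-\alpha)^2(\mu-h(z))\ge0$ to the
  second sum. The Cauchy--Schwarz inequality shows that
  $hh^T\preceq g(C)\,G=cs\,G$. So Lemma~\ref{l:schur}, with $Q=Q'=hh^T$, gives
  \[
    (c\gamma s^2/4)^2\le(cs)^2d^2\,nc\gamma.
  \]
  Hence $\gamma\le16d^2nc/s^2\le80d^2/\delta$, and
  $c=n-d+1+\alpha-\gamma\ge n-O(d^2)$.
\end{proof}

An edge is \emph{residual} if it lies in no grand clique. Let $W(x)$ be the set
of vertices joined to $x$ by residual edges, and let $\rho(x)=|W(x)|$.

\begin{lemma}\label{l:basic}
  The grand cliques and residual edges have the following properties.
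  \begin{enumerate}[label={\rm(\roman*)}]
  \item Two vertices of a grand clique $C$ have $O(\nu)$ common neighbours
    outside $C$.
  \item Distinct grand cliques share at most one vertex, and each vertex lies
    in at most $2d$ grand cliques.
  \item If $xy$ is a residual edge then $e(\Gamma(x,y))<\delta\lambda^2$.
  \item If $xy$ is a residual edge then at least one of $W(x)$ and $W(y)$
    contains $\lambda/3$ or more vertices of $\Gamma(x,y)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Part (i) holds because $\lambda-|C|+2=O(\nu)$. Distinct grand cliques $C$ and
  $C'$ share at most $\mu$ vertices, so $|C'\setminus C|\ge n-O(\nu)$. By (i)
  they cannot share two vertices. Counting the neighbours of a vertex now
  completes the proof of (ii).

  If (iii) failed, then Lemma~\ref{l:dense} would give a clique which, together
  with $x$ and $y$, extends to a grand clique.

  For (iv), a vertex of $\Gamma(x,y)$ outside $W(x)\cup W(y)$ lies in a grand
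  clique through $x$ and in a different grand clique through $y$. By (ii) there
  are at most $4d^2\le\lambda/3$ such vertices.
\end{proof}

\section{Common Neighbours of Triangles}\label{s:triangles}

A triangle is \emph{loose} if no grand clique contains all three of its
vertices. In this section we show that loose triangles have $O(\nu)$ common
neighbours, in the sense of the quadratic mean.

Fix a vertex $x$ and let $\Delta=\Gamma(x)$. Let $\ell_x$ be $dk$ plus the
number of ordered pairs $(z,w)$ for which $xzw$ is a loose triangle. Let $H$ be
the principal submatrix of $G$ on $\Delta$. Choose an orthonormal basis
$\phi_0,\dots,\phi_{k-1}$ of eigenvectors of $H$, with eigenvalues
$\theta_0,\dots,\theta_{k-1}$, such that $\phi_0$ is constant. We extend each
$\phi_i$ by zero to the vertices outside $\Delta$. Then $\theta_0=\lambda+d$.
For $i\ge1$ the vector $\phi_i$ is orthogonal to $\one$, so
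$\theta_i=\phi_i^TG\phi_i$ lies in $[0,n]$.

Call an index $i$ \emph{small} if $\theta_i\le n/2$. The index $0$ is not
small. We split $H^2=U+U'$ into the positive semidefinite matrices
\[
  U=\sum_{\theta_i\le n/2}\theta_i^2\phi_i\phi_i^T
  \quad\text{and}\quad
  U'=\sum_{\theta_i>n/2}\theta_i^2\phi_i\phi_i^T.
\]
Since $|\Gamma(x,z,w)|\le H^2(z,w)$ for $z,w\in\Delta$, we may treat the two
parts separately.

\subsection{Small Eigenvalues}

The idea of the next lemma is to write $\phi_i$ as the sum of a vector in the
kernel of $G$ and a vector supported on the non-neighbours of $x$. One
quadratic form is small on both kinds of vector, for unrelated reasons.

\begin{lemma}\label{l:key}
  Let $i$ be a small index, and let
  $L_i=\sum_{j:\,\theta_j\le\theta_i}(G\phi_j)(G\phi_j)^T$. Then
  \[
    \phi_i^T(G\circ L_i)\phi_i\le16\nu\theta_i.
  \]
\end{lemma}

\begin{proof}
  Let $S=G\circ L_i$, which is positive semidefinite. The vectors
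  $G^{1/2}\phi_j$ are pairwise orthogonal and have squared lengths $\theta_j$.
  Hence $L_i\preceq\theta_iG$, and Lemma~\ref{l:schur} shows that
  \begin{equation}\label{e:kernel}
    f^TSf\le\theta_id^2\|f\|^2\quad\text{if }Gf=0.
  \end{equation}

  Let $\Delta'$ be the set of vertices outside $\Delta\cup\{x\}$. We have
  $L_i\preceq L$, where $L=\sum_j(G\phi_j)(G\phi_j)^T$ has entries
  $L(z,w)=\sum_{a\in\Delta}G(z,a)G(a,w)$. The entries of $G\circ L$ are
  non-negative. By \eqref{e:G}, its row indexed by any $z\in\Delta'$ has sum
  \[
    \sum_{a\in\Delta}G(z,a)\,G^2(a,z)=\mu(n+\mu)\le2\mu n.
  \]
  So the principal submatrix of $G\circ L$ on $\Delta'$ has no eigenvalue above
  $2\mu n$. As $S\preceq G\circ L$, it follows that
  \begin{equation}\label{e:far}
    f^TSf\le2\mu n\|f\|^2\quad\text{if $f$ is supported on }\Delta'.
  \end{equation}

  Since $\phi_i$ is orthogonal to $\one$, the vector $p=G\phi_i/n$ is the
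  orthogonal projection of $\phi_i$ onto the image of $G$, and
  $\|p\|^2=\theta_i/n$. Thus $f_1=\phi_i-p$ satisfies $Gf_1=0$ and
  $\|f_1\|\le1$. Also $p(x)=0$, and $p$ agrees with $(\theta_i/n)\phi_i$ on
  $\Delta$. Thus $f_2=p-(\theta_i/n)\phi_i$ is the restriction of $p$ to
  $\Delta'$, and $\|f_2\|^2\le\theta_i/n$. Now
  $f_1+f_2=(1-\theta_i/n)\phi_i$, where $1-\theta_i/n\ge1/2$. By
  \eqref{e:kernel} and \eqref{e:far},
  \[
    \phi_i^TS\phi_i\le8\big(f_1^TSf_1+f_2^TSf_2\big)
    \le8\theta_i(d^2+2\mu)\le16\nu\theta_i.\qedhere
  \]
\end{proof}

\begin{lemma}\label{l:small}
  The quantity $u=\sum_{z,w\in\Delta}H(z,w)U(z,w)^2$ is $O(\nu^2\ell_x)$.
\end{lemma}

\begin{proof}
  Let $\tau=\tr(HU)$, which is the sum of $\theta_i^3$ over the small indices.
  Let $q_{ij}=(\phi_i\circ\phi_j)^TH(\phi_i\circ\phi_j)$, so that
  $q_{ij}=q_{ji}\ge0$. Since $G\phi_j$ agrees with $\theta_j\phi_j$ on
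  $\Delta$, Lemma~\ref{l:key} says that
  $\sum_{j:\,\theta_j\le\theta_i}\theta_j^2q_{ij}\le16\nu\theta_i$ for each
  small $i$. Therefore
  \begin{equation}\label{e:utau}
    u=\sum_{i,j\text{ small}}\theta_i^2\theta_j^2q_{ij}
    \le2\sum_{i\text{ small}}\theta_i^2
    \sum_{j:\,\theta_j\le\theta_i}\theta_j^2q_{ij}\le32\nu\tau.
  \end{equation}

  We next bound $\tau$ in terms of $u$. Let $D_1,\dots,D_m$ be the disjoint sets
  obtained by deleting $x$ from the grand cliques through $x$, and let
  $F=\sum_t\one_{D_t}\one_{D_t}^T$. Each entry of $H-F$ lies between $0$ and the
  corresponding entry of $H$, and the entries of $H-F$ sum to at most $\ell_x$.
  By the Cauchy--Schwarz inequality, $\tr((H-F)U)\le\sqrt{\ell_xu}$.

  For each $t$ we have $H\one_{D_t}=s_t\one_{D_t}+h_t$. Here
  $s_t=|D_t|+d-1\ge3n/4$, the vector $h_t$ vanishes on $D_t$, and for
  $z\in\Delta\setminus D_t$ the entry $h_t(z)\le\mu$ counts the neighbours of
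  $z$ in $D_t$. In particular, $\sum_t\|h_t\|^2\le\mu\ell_x$. If $i$ is small
  then
  \[
    \theta_i\,|\phi_i^T\one_{D_t}|
    =\frac{\theta_i}{s_t-\theta_i}\,|\phi_i^Th_t|\le2\,|\phi_i^Th_t|.
  \]
  Squaring and summing over $i$ and $t$ gives $\tr(FU)\le4\mu\ell_x$.

  Together with \eqref{e:utau}, these estimates show that
  $\tau\le\sqrt{32\nu\ell_x\tau}+4\nu\ell_x$. Hence $\tau=O(\nu\ell_x)$, and the
  result follows from \eqref{e:utau}.
\end{proof}

\subsection{Large Eigenvalues}

Grand cliques through $x$ produce eigenvalues of $H$ close to $n$, so $U'$ can
have large entries. However, they are rare on $W(x)$.

\begin{lemma}\label{l:large}
  We have $\lambda\sum_{z\in W(x)}U'(z,z)^2=O(\nu^2\ell_x)$.
\end{lemma}

\begin{proof}
  Fix $z\in W(x)$. Let $\pi=U'(z,z)$, $\Lambda=\Gamma(x,z)$ and
  $u_z=\sum_{w\in\Lambda}U(z,w)^2$. By Lemma~\ref{l:basic}(iii), the largest
  eigenvalue of the principal submatrix of $H$ on $\Lambda$ is at most
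  $d+\sqrt{e(\Lambda)}\le n/32$. Let $f$ be the restriction to $\Lambda$ of
  column $z$ of $U'$. Since $0\preceq U'\preceq2nH$, we have
  \[
    \|f\|^4=\big((U'f)(z)\big)^2\le\pi\,f^TU'f\le\pi n^2\|f\|^2/16.
  \]
  Hence $\|f\|^2\le\pi n^2/16$, and so
  $\sum_{w\in\Lambda}H^2(z,w)^2\le2u_z+\pi n^2/8$.

  Consider the rest of row $z$ of $H^2$. Its diagonal entry is $\lambda+d^2$.
  Its other entries outside $\Lambda$ lie between $0$ and $\mu$, and sum to at
  most $(\lambda+d)^2$. Since $(n^2/4)U'\preceq H^4$, we find that
  \[
    \frac{\pi n^2}{4}\le H^4(z,z)=\sum_{w\in\Delta}H^2(z,w)^2
    \le O(\mu n^2)+2u_z+\frac{\pi n^2}{8}.
  \]
  Thus $\pi=O(\mu+u_z/n^2)$. Also $\pi\le H^2(z,z)=O(n)$, so
  $\pi^2=O(\mu^2+u_z/n)$. Summing over $z$ bounds the expression in the lemma by
  $O(\mu^2\lambda\rho(x)+u)$. Every triangle on a residual edge is loose, so
  $\lambda\rho(x)\le\ell_x$. Now apply Lemma~\ref{l:small}.
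\end{proof}

\begin{theorem}\label{t:triangles}
  For every vertex $x$, the sum of $|\Gamma(x,z,w)|^2$ over all ordered pairs
  $(z,w)$ for which $xzw$ is a loose triangle is $O(\nu^2\ell_x)$.
\end{theorem}

\begin{proof}
  Suppose that $xzw$ is loose and $xz$ lies in a grand clique $C$. Then
  $w\notin C$, so $\Gamma(x,z,w)$ has at most $\mu$ vertices in $C$. It has
  $O(\nu)$ vertices outside $C$, by Lemma~\ref{l:basic}(i). The same applies if
  $xw$ lies in a grand clique. These triangles contribute $O(\nu^2\ell_x)$ in
  total.

  In the remaining triangles $z,w\in W(x)$. As $U'$ is positive semidefinite,
  \[
    |\Gamma(x,z,w)|^2\le2U(z,w)^2+2U'(z,w)^2
    \le2U(z,w)^2+U'(z,z)^2+U'(w,w)^2.
  \]
  Each vertex of $\Delta$ has $\lambda$ neighbours in $\Delta$, so
  Lemmas~\ref{l:small} and~\ref{l:large} complete the proof.
\end{proof}

\section{Residual Edges}\label{s:residual}

In this section we show that residual edges are scarce. The source of the
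exponent $8/3$ is easiest to see in a pseudo-net graph with no grand cliques.
There the common neighbours of two non-adjacent vertices induce, on average, a
graph of degree about $n/d$. Its smallest eigenvalue is at least $-d$, which
forces about $(n/d)^3$ triangles. Theorem~\ref{t:triangles} allows only
$O(d^5)$ triangles on average, so $n^3=O(d^8)$.

For the general case, let
\[
  E=vk,\qquad R=\sum_x\rho(x)\qquad\text{and}\qquad Z=R+\eps E.
\]
Thus there are $E/2$ edges, of which $R/2$ are residual. By
Lemma~\ref{l:basic}(i), an edge that is not residual lies in $O(\nu)$ loose
triangles. Hence
\begin{equation}\label{e:loose}
  \sum_x\ell_x\le dE+\lambda R+O(\nu E)=O(nZ).
\end{equation}

To each ordered pair $(a,b)$ of distinct non-adjacent vertices we attach the
sets $M=\Gamma(a,b)$ and $Y=W(a)\cap W(b)\subseteq M$. The symbol $\sum_{a,b}$
denotes a sum over all such pairs. The ends of a residual edge lie together in
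$M$ for at most $\lambda^2$ pairs $(a,b)$. For any other edge this happens for
$O(n\nu)$ pairs, since $a$ or $b$ must lie outside the grand clique on that
edge. Also $\sum_{a,b}|M|\le kE$. Therefore
\begin{equation}\label{e:M}
  \sum_{a,b}g(M)=O(n^2Z),\qquad\text{and clearly}\qquad
  \sum_{a,b}|Y|\le\sum_y\rho(y)^2\le kR.
\end{equation}

For each residual edge we choose one end with the property in
Lemma~\ref{l:basic}(iv), and say that it \emph{owns} the edge. Suppose that $y$
owns $yz$, and let $s=|W(y)\cap\Gamma(y,z)|\ge\lambda/3$. By
Lemma~\ref{l:basic}(iii),
\begin{equation}\label{e:own}
  \big|\{(a,b):y\in Y,\ z\in M\}\big|\ge s^2-s-\delta\lambda^2\ge n^2/10.
\end{equation}

\begin{lemma}\label{l:first}
  We have $R\le\eps E$.
\end{lemma}

\begin{proof}
  Let $t(Y)$ be the number of ordered triangles in $Y$. We claim that
  \begin{equation}\label{e:t}
    \sum_{a,b}\big(t(Y)+d\,e(Y)\big)=O(\nu^2nZ).
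  \end{equation}
  Loose triangles contribute $O(\nu^2nZ)$, by Theorem~\ref{t:triangles} and
  \eqref{e:loose}. Suppose that a triangle $yy'y''$ in $Y$ lies in a grand
  clique $C$. Then $a,b\notin C$, since $ay$ and $by$ are residual. There are
  $R$ choices for $(a,y)$ and at most $\lambda$ for $y'$. These determine $C$,
  and leave at most $\mu$ choices for $y''$ and $O(\nu)$ for $b$. So such
  triangles contribute $O(\nu^2nR)$. Finally,
  $d\sum_{a,b}e(Y)\le d\mu kR=O(\nu^2nR)$. This proves \eqref{e:t}.

  Suppose that $Y$ is not empty, and let $\xi_1\ge\xi_2\ge\cdots$ be the
  eigenvalues of the graph that it induces. They are all at least $-d$, so
  \[
    \big(e(Y)/|Y|\big)^3\le\xi_1^3\le\sum_i\xi_i^2(\xi_i+d)=t(Y)+d\,e(Y).
  \]
  As $|Y|\le\mu$, this gives
  $e(Y)\le\mu^{1/3}|Y|^{2/3}(t(Y)+d\,e(Y))^{1/3}$. By H\"older's inequality,
  \eqref{e:M} and \eqref{e:t},
  \[
    \Big(\sum_{a,b}e(Y)\Big)^3=O\big(\mu\,(kR)^2\,\nu^2nZ\big)=O(\eta n^6Z^3).
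  \]
  Since $dkR=O(\eps n^2R)$ and $\eps=O(\eta^{1/3})$, it follows that
  $\sum_{a,b}g(Y)=O(\eta^{1/3}n^2Z)$.

  On the other hand, $\sum_{a,b}g(Y,M)\ge Rn^2/20$ by \eqref{e:own}. Using
  \eqref{e:CS} and the Cauchy--Schwarz inequality, we obtain
  \[
    (Rn^2/20)^2\le\sum_{a,b}g(Y)\,\sum_{a,b}g(M)=O(\eta^{1/3}n^4Z^2).
  \]
  As $\eta$ is small, $R\le Z/2$, which is the required inequality.
\end{proof}

A second pass through the same argument improves the bound and shows where the
residual edges are. Let
\[
  B_0=\{y:\rho(y)>n/4\}\quad\text{and}\quad B_1=\{y:\rho(y)>n^2/(40\mu)\}.
\]
The owner of every residual edge lies in $B_0$.

\begin{lemma}\label{l:second}
  We have $R=O(\eps^2E)$ and $|B_0|=O(\eta v/d)$.
\end{lemma}

\begin{proof}
  For a fixed vertex $y$ there are at most $\mu\rho(y)^2$ triples $(a,b,z)$
  with $y\in Y$ and $z\in M$. By \eqref{e:own}, $y$ owns at most
  $10\mu\rho(y)^2/n^2$ edges. In particular,
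  \begin{equation}\label{e:few}
    \text{a vertex $y\notin B_1$ owns at most $\rho(y)/4$ edges.}
  \end{equation}
  Hence at least $R/4$ edges are owned by vertices of $B_1$, and
  $\sum_{a,b}g(Y\cap B_1,M)\ge Rn^2/40$.

  We have $|B_1|\le40\mu R/n^2$, and each edge lies in $Y$ for at most
  $\lambda^2$ pairs $(a,b)$. So \eqref{e:M} and \eqref{e:mix} give
  \[
    \sum_{a,b}g(Y\cap B_1)\le dkR+\lambda^2g(B_1)
    =O\Big(\nu nR+\frac{k\mu^2R^2}{vn^2}\Big).
  \]
  By \eqref{e:M} and Lemma~\ref{l:first}, $\sum_{a,b}g(M)=O(n\nu E)$. Applying
  \eqref{e:CS} as before, we find that
  \[
    R^2n^4=O\big(\nu^2n^2RE+k^2\mu^2\nu R^2/n\big)
    =O\big(\nu^2n^2RE+\eta R^2n^4\big).
  \]
  As $\eta$ is small, $R=O(\eps^2E)$. Consequently
  $|B_1|=O(\mu\nu^2vk/n^4)=O(\eta v/d)$.

  Let $B_2=B_0\setminus B_1$ and $\sigma=\sum_{y\in B_2}\rho(y)$. By
  \eqref{e:few}, the edges owned by vertices of $B_2$ contribute at most
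  $\sigma/2$ to $\sigma$. Every other residual edge that meets $B_2$ has its
  other end in $B_1$. Using \eqref{e:mix} and our bound on $|B_1|$, we get
  \[
    n|B_2|/8\le\sigma/2\le g(B_1,B_2)\le O(\eta n|B_2|)+n\sqrt{|B_1||B_2|}.
  \]
  Thus $|B_2|=O(|B_1|)$, and the bound on $|B_0|$ follows.
\end{proof}

We can now prove our main result, which we state in full.

\begin{theorem}\label{t:main}
  There is an absolute constant $\eta_0>0$ with the following property. Let
  $\Gamma$ be a primitive strongly regular graph with parameters
  $(v,k,\lambda,\mu)$ and eigenvalues $k$, $n-d$ and $-d$, where $d\ge2$ is an
  integer. Suppose that
  \[
    d^2\mu(\mu+d^2)^2\le\eta_0n^3.
  \]
  Then there are a family $\CC$ of cliques and a set $B$ of vertices, both
  invariant under the automorphisms of $\Gamma$, such that the following hold.
  \begin{enumerate}[label={\rm(\roman*)}]
  \item Each member of $\CC$ has between $n-O(d^2)$ and $1+k/d$ vertices, and
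    distinct members share at most one vertex.
  \item The proportion of edges lying in no member of $\CC$ is
    $O((\mu+d^2)^2/n^2)$, and each such edge has an end in $B$.
  \item Each vertex outside $B$ lies in exactly $d$ members of $\CC$.
  \item $|B|\le v/d$. If $\Gamma$ is a pseudo-net graph then $|B|=O(d^7/n)$.
  \item If $\Gamma$ is vertex-transitive then $B$ is empty. Whenever $B$ is
    empty, each $C\in\CC$ has exactly $1+k/d$ vertices, and each vertex outside
    $C$ has exactly $\mu/d$ neighbours in $C$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Let $\CC$ be the family of grand cliques, and let $m(x)$ be the number of them
  that contain $x$. Let $B_3=\{x\notin B_0:m(x)>d\}$ and $B=B_0\cup B_3$. Both
  $\CC$ and $B$ are invariant under automorphisms. Parts (i) and (ii) follow
  from Lemmas~\ref{l:size}, \ref{l:basic} and~\ref{l:second}.

  If $x\notin B_0$ then $m(x)k/d\ge k-n/4>k-k/d$, so $m(x)\ge d$. This proves
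  (iii).

  To bound $B_3$ we use a rank argument, as in~\cite{KLMP}. Let $T$ be the
  incidence matrix with rows indexed by $B_3$ and columns indexed by $\CC$. No
  edge inside $B_3$ is residual. Hence $TT^T$ is the sum of a principal
  submatrix of $G$ and a diagonal matrix with positive entries $m(x)-d$. It is
  therefore positive definite, and
  \[
    |B_3|\le|\CC|\le\frac{2dv}{n/2}\le\frac{4\eps v}{d}.
  \]
  With Lemma~\ref{l:second}, this gives $|B|\le v/d$. Now let $\Gamma$ be a
  pseudo-net graph. Then $v=n^2$ and $\eta\le4d^8/n^3$, so $|B_0|=O(d^7/n)$. If
  $B_3$ is not empty then $(d+1)(n-O(d^2))\le k<dn$. In that case $n=O(d^3)$,
  and $|B_3|\le4dn=O(d^7/n)$. This proves (iv).

  By (iv), $B$ is a proper invariant set of vertices, so it is empty if $\Gamma$
  is vertex-transitive. If $B$ is empty then the $k$ neighbours of any vertex
  are partitioned by $d$ grand cliques. These must all attain the upper bound
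  in Lemma~\ref{l:size}, and (v) follows.
\end{proof}

\section{Nets of Small Deficiency}\label{s:nets}

We now return to nets. Let $K=(4/\eta_0)^{1/3}$. A pseudo-net graph with $d\ge2$
and $n\ge Kd^{8/3}$ is primitive and satisfies the hypothesis of
Theorem~\ref{t:main}.

\begin{theorem}\label{t:nets}
  Let $(P,L)$ be a net of order $n$ and deficiency $d\ge2$, where
  $n\ge Kd^{8/3}$. There are a family $\CC$ of partial transversals, each with
  at least $n-O(d^2)$ points, and a set $B$ of $O(d^7/n)$ points such that
  \begin{enumerate}[label={\rm(\roman*)}]
  \item distinct members of $L\cup\CC$ share at most one point,
  \item any two points outside $B$ lie in exactly one member of $L\cup\CC$, and
  \item each point outside $B$ lies in exactly $n+1$ members of $L\cup\CC$.
  \end{enumerate}
  If the net is point-transitive then $(P,L\cup\CC)$ is an affine plane of
  order $n$.
\end{theorem}

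\begin{proof}
  Apply Theorem~\ref{t:main} to the graph of non-collinear pairs. This gives
  (i)--(iii). If the net is point-transitive then $B$ is empty and every member
  of $\CC$ has $n$ points. In that case $(P,L\cup\CC)$ is a $2$-$(n^2,n,1)$
  design, which is an affine plane.
\end{proof}

As $B$ is invariant under automorphisms, the last conclusion also holds if
every orbit on points is larger than a suitable constant times $d^7/n$.

\begin{corollary}\label{c:cayley}
  Let $\Gamma$ be a vertex-transitive pseudo-net graph of order $n$ and degree
  $d\ge2$, where $n\ge Kd^{8/3}$. Then $\Gamma$ is the collinearity graph of a
  $d$-net. If $\Gamma$ is a Cayley graph of an abelian group, then the lines of
  this net through $0$ are subgroups.
\end{corollary}

\begin{proof}
  By Theorem~\ref{t:main}(v), each $C\in\CC$ has $n$ vertices, and a vertex
  outside $C$ has $d-1$ neighbours in $C$. So that vertex lies in exactly one
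  member of $\CC$ disjoint from $C$. It follows that $\CC$ falls into $d$
  parallel classes and forms a net.

  In the Cayley case, let $C$ be a line through $0$. The $n^2$ translations
  permute the $dn$ lines, so $C+z=C$ for some $z\ne0$. For each $c\in C$ the
  line $C-c$ contains $0$ and $z$, and hence equals $C$. Thus $C$ is a subgroup.
\end{proof}

A \emph{partial spread} of $\mathbb F_p^{2e}$ is a set of $e$-dimensional
subspaces that pairwise meet only in $0$. It has \emph{deficiency} $d$ if it
has $p^e+1-d$ members, and it is a \emph{spread} if $d=0$. The cosets of its
members form a net of order $p^e$ and deficiency $d$, whose graph of
non-collinear pairs is a Cayley graph of $\mathbb F_p^{2e}$. When $p$ is prime
every subgroup is a subspace, so Corollary~\ref{c:cayley} gives:

\begin{corollary}
  Let $p$ be prime. Every partial spread of $\mathbb F_p^{2e}$ whose deficiency
  $d\ge2$ satisfies $Kd^{8/3}\le p^e$ is contained in a spread.
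\end{corollary}

For comparison, Theorem~\ref{t:metsch} covers deficiencies up to order
$p^{e/3}$, and the extension theorem of Govaerts and Storme~\cite{GS} covers
deficiencies up to order $p$.

It remains to show that the exponent is sharp. The examples are known graphs.
The \emph{affine half-spin graph} $VD_{5,5}(q)$ has as its vertices the vectors
of a half-spin module $\mathbb F_q^{16}$ of type $D_5$. Two vectors are adjacent
when their difference is a non-zero pure spinor. We use three standard facts
about this geometry (see~\cite{BVM}). First, the graph is strongly regular with
parameters
\[
  \big(q^{16},\ (q^8-1)(q^3+1),\ q^8+q^6-q^3-2,\ q^3(q^3+1)\big).
\]
Second, the pure spinors are the common zeros of a set of quadratic forms.
Third, a subspace consisting of pure spinors has dimension at most $5$.

\begin{theorem}\label{t:sharp}
  For every prime power $q$ there is a vertex-transitive pseudo-net graph of
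  degree $d=q^3+1$ and order $n=(d-1)^{8/3}$ in which no clique has more than
  $n^{5/8}$ vertices.
\end{theorem}

\begin{proof}
  The parameters of $VD_{5,5}(q)$ are given by \eqref{e:pseudo} with $n=q^8$ and
  $d=q^3+1$. Let $C$ be a clique, which we may assume contains $0$. Each of the
  defining quadratic forms vanishes on $C$ and on the differences of elements
  of $C$, and hence on the span of $C$. Therefore $|C|\le q^5$.
\end{proof}

Thus, for pseudo-net graphs, both Theorem~\ref{t:main} and
Corollary~\ref{c:cayley} fail if $K$ is replaced by any constant less than $1$.

\section{Concluding remarks}

We have shown that $n\approx d^{8/3}$ is the threshold at which the parameters
of a pseudo-net graph force it to have cliques of size close to $n$. Below that
threshold, a completion theorem for nets must use more than strong regularity.
We do not know whether the complement of $VD_{5,5}(q)$ is ever the collinearity
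graph of a net. So Theorem~\ref{t:sharp} does not show that $8/3$ is the right
exponent for nets themselves.

The main question left open is whether the set $B$ in Theorem~\ref{t:nets} is
always empty. If it is, then $N(n)\le n-\Omega(n^{3/8})$ for all orders
excluded by the Bruck--Ryser theorem. The set $B$ cannot be removed from
Theorem~\ref{t:main} in general. The twisted Grassmann graphs of diameter
two~\cite{DK} have $d=q+1$, $\mu=d^2$ and $n\sim q^3$, so they satisfy its
hypothesis for large $q$. Yet some of their edges lie only in cliques of size
$O(q^2)$. These graphs do not have the parameters \eqref{e:pseudo}, but they
suggest that removing $B$ will need the lines of the net, which played no part
in our proofs.

\end{document}
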